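\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\congest}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\Sweep}{\mathsf{Sweep}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Build}{\mathsf{Build}}

\begin{document}
\title{A Near-Optimal Low-Energy Distributed SSSP for Directed Graphs,\\
and the Impossibility of Fast Deterministic Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that exact Single-Source Shortest Paths (SSSP) in \emph{directed} graphs can be computed in $\tilde O(n)$ rounds while every node sleeps through all but $\poly(\log n)$ of them. Negative weights are allowed. The algorithm is randomized, never errs, and meets these bounds with high probability. Such bounds were known for undirected graphs [Ghaffari and Trygub, PODC 2024]. For directed graphs we know of no earlier algorithm with subpolynomial energy, even for reachability. We obtain the same bounds for strongly connected components and topological sorting.

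We also answer the question of Ghaffari and Trygub on deterministic scheduling, in the negative. We exhibit $\Theta(n)$ deterministic algorithms, each running for $O(n)$ rounds and sending $O(1)$ messages per edge, such that every deterministic algorithm that produces all their outputs needs $\Omega(n^2/\log^2 n)$ rounds. Random delays need $O(n\log n)$ rounds. Thus, in general, a deterministic scheduler can do little better than running the algorithms one after another.
\end{abstract}

\section{Introduction and related work}

This paper is about two questions raised by the work of Ghaffari and Trygub~\cite{GT24} on distributed Single-Source Shortest Paths (SSSP). They showed that in an undirected $n$-node network, exact distances can be computed deterministically in $\tilde O(n)$ rounds with each node awake for $\poly(\log n)$ rounds. Such an algorithm puts few messages on each edge, so $n$ copies of it with random start delays solve All-Pairs Shortest Paths (APSP) in $\tilde O(n)$ rounds.

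Their paper points to two limits of this picture. First, the delays are random, and they single out deterministic scheduling as an important open problem. Second, the energy bound rests on neighborhood covers of undirected graphs. They leave open how to handle directed graphs, and even what a cover should be there. We address both questions:
\begin{itemize}
\item[(I)] Random delays cannot be derandomized. For deterministic scheduling, the trivial bound of congestion \emph{times} dilation is tight up to a polylogarithmic factor.
\item[(II)] Directed SSSP, even with negative weights, can be solved with $\poly(\log n)$ energy in $\tilde O(n)$ time.
\end{itemize}
The two proofs are independent. Result (I) does not involve energy, and we discuss it in Section~\ref{sec:intro-sched}. Result (II), our main algorithmic result, is discussed in Section~\ref{sec:intro-energy}.

\subsection{Without Energy Considerations}\label{sec:intro-sched}

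\paragraph{Message-Passing Model.} We use the \congest{} model. The network is a connected undirected graph $G=(V,E)$. Its nodes know the number $n$ of nodes and have distinct identifiers of $b=O(\log n)$ bits. They start together and work in synchronous rounds. In a round, each node may send a message of at most $B=O(\log n)$ bits to each neighbor. Logarithms are binary. ``With high probability'' means with probability at least $1-n^{-c}$, for any desired constant $c$.

\paragraph{Scheduling in the Distributed Setting.} Suppose that several algorithms must run on one network. Their \emph{dilation} is the largest running time among them. Their \emph{congestion} is the largest total number of messages that they send over one edge. Simulating them round by round takes $O(\text{congestion}\cdot\text{dilation})$ time. Random start delays reduce this to $O(\text{congestion}+\text{dilation}\cdot\log n)$, given shared randomness~\cite{LMR94,Gha15}.

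Much less is known without randomness. Cidon, Kutten, Mansour, and Peleg~\cite{CKMP95} proved polynomial lower bounds for greedy packet scheduling rules. Haeupler, Patel, Roeyskoe, Stein, and Zuzic~\cite{HPRSZ24} showed that near-optimal deterministic rules exist when all routes come from a set of polynomial size that is known in advance. Agarwal and Ramachandran~\cite{AR20} remark in passing that the scheduling theorem cannot be derandomized in full generality. We are not aware of a published proof or a quantitative bound, and the later paper~\cite{GT24} asks for a deterministic scheduler within a $\poly(\log n)$ factor of random delays.

\paragraph{Our result for deterministic scheduling.} No such scheduler exists, even on a star.

\begin{theorem}\label{thm:sched}
Let $n$ be sufficiently large and let $2\le k,d\le n/4$. There are $k$ deterministic algorithms on the star with $2n$ leaves, with local inputs of $\poly(n)$ bits, such that the following holds.
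\begin{itemize}
\item On every input, each algorithm takes at most $4d$ rounds and sends at most one $O(\log n)$-bit message in each direction of each edge.
\item Every deterministic \congest{} algorithm that produces the outputs of all $k$ algorithms takes $\Omega(kd/\log^2k)$ rounds on some input.
\end{itemize}
\end{theorem}

The lower bound is not restricted to black-box schedulers. The deterministic algorithm may be designed for these $k$ algorithms, each node may inspect its whole input, and the messages are arbitrary.

\paragraph{Implications for APSP.} The case $k,d=\Theta(n)$ is the regime of~\cite{GT24}: linearly many algorithms, each with near-linear time and small congestion. So the route to deterministic APSP through a general scheduler, proposed there, is closed. Theorem~\ref{thm:sched} is not a lower bound for APSP itself. It says that a derandomization must use more about shortest paths than their congestion and dilation.

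\paragraph{Our approach to the lower bound.} Each algorithm chases pointers through the leaves. An adversary chooses the pointers as they are revealed, and keeps steering the algorithms into common queues on $O(\log k)$ time scales at once. To handle arbitrary messages, we use the density-restoring technique from lifting theorems in communication complexity~\cite{GLMWZ16,GPW17}.

\subsection{With Energy Considerations}\label{sec:intro-energy}

\paragraph{Model and Energy Complexity.} In the sleeping variant of \congest{}~\cite{CGP20}, a node may go to sleep until a round of its choice. While asleep it does nothing, and messages addressed to it are lost. The \emph{energy} of an execution is the largest number of rounds in which any one node is awake.

As usual for directed problems in \congest{}, links carry messages both ways and the directions belong to the input. Each edge $\{u,v\}$ has two weights $w(u,v)$ and $w(v,u)$, known to both endpoints. A weight is an integer of absolute value at most $\poly(n)$, or is $\infty$ if the arc is absent. Given a set $S$ of sources, each node $v$ should learn $\dist(S,v)=\min_{s\in S}\dist(s,v)$.

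\paragraph{Computing Directed SSSP with Low Energy.} A node has to be awake when the search reaches it, but it does not know when that will be. For undirected graphs this was overcome by Chang, Dani, Hayes, and Pettie~\cite{CDHP20} and Dani and Hayes~\cite{DH22} for BFS, and by Ghaffari and Trygub~\cite{GT24} for weighted SSSP. In these algorithms a node listens more often as the search comes closer. That is affordable because a search that is close will arrive soon. In a directed graph this fails: the search may reach a neighbor of $v$ at once, and reach $v$ only after $\Omega(n)$ more steps.

One can of course keep all nodes awake and run a fast directed algorithm~\cite{CF23,RHMGZ23,ABC24}. This costs $\tilde\Omega(\sqrt n)$ energy even on networks of small diameter~\cite{DHK11}. Polynomial energy is sometimes unavoidable. For instance, Dufoulon, Pandurangan, and Robinson~\cite{DPR26} recently proved that diameter and minimum weight cycle need $\Omega(n/\log n)$ energy.

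\paragraph{Our results on Energy-Efficient Directed SSSP.}

\begin{theorem}\label{thm:main}
There is a randomized distributed algorithm that, in any directed graph with polynomially bounded integer weights, either computes $\dist(S,v)$ at every node $v$ or reports that the graph has a negative cycle. Its output is always correct. With high probability, it takes $\tilde O(n)$ time and $\poly(\log n)$ energy.
\end{theorem}

The same bounds hold for strongly connected components and their topological order (Corollary~\ref{cor:scc}). Both bounds in Theorem~\ref{thm:main} are optimal up to polylogarithmic factors. Indeed, with $\poly(\log n)$ energy, $\tilde\Omega(n)$ time is needed even on networks of polylogarithmic diameter; see~\cite{GT24}. We have not optimized the logarithmic factors. Unlike the undirected algorithm of~\cite{GT24}, ours is randomized, and we do not know whether this is necessary. Randomness is used only to construct covers.

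\paragraph{A few words about the method.} Our \emph{directed cover} splits the graph recursively into two slightly overlapping sides, so that a short path can move from the first side to the second but never back. One pass over the cover, in order, approximates distances within a polylogarithmic factor and involves each node $\poly(\log n)$ times. The recursion on distance intervals of~\cite{GT24} then turns these approximations into exact distances.

Building the cover itself requires directed distances. We break this circle by doubling a threshold: a cover for distances below $M$ suffices to build one for distances below $2M$. The main difficulty is that the construction needs distances inside many induced subgraphs, whereas the cover describes the whole graph. We show that one cover equips \emph{every} connected induced subgraph with a slightly smaller distance function. This function can be computed exactly without waking any node outside the subgraph, and it is good enough for the construction.

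\paragraph{Relation to earlier techniques.} Our covers are a hierarchical variant of the path covers of Haeupler, Jiang, and Saranurak~\cite{HJS25} and the padded decompositions of Li~\cite{Li25}, both from the sequential setting. These descend from the directed low-diameter decomposition of Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW22}. From~\cite{BNW22} we also take the estimation of ball sizes by sampling; see~\cite{ABC24} for a parallel version. Our treatment of negative weights follows~\cite{BNW22,HJS25,Li25}. Approximating distances by one pass over an ordered hierarchy is the idea behind DAG covers~\cite{AHW25,Fil25}. The closest work to our construction is~\cite{HJS26}, which builds distance-approximating DAGs in parallel from a shortest-path oracle for DAGs, with $n^{o(1)}$ overhead. We need polylogarithmic overhead at every single node, using only the links of the given network.

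\section{Deterministic Scheduling Needs $\tilde\Omega(\text{Congestion}\cdot\text{Dilation})$ Time}

In this section we prove Theorem~\ref{thm:sched}. We write $[n]=\{1,\dots,n\}$ and $L=\lceil\log k\rceil$.

\subsection{Preliminaries}

The star has $n$ leaves called \emph{servers} and $n$ leaves called \emph{routers}, each kind numbered by $[n]$. A \emph{key} is an element of $[n^3]$. A \emph{ticket} is an element of $[N]$, where $N=n^{16}$. An \emph{instruction} is a triple (server, key, router), so there are $q=n^5$ instructions. The input of server $s$ is a table $f_s$ that maps keys to tickets. The input of router $r$ is a table $g_r$ that maps tickets to instructions. The center has no input.

We call the $k$ algorithms \emph{jobs}. In job $i$, the center starts with router $r=i$ and ticket $y=1$, and repeats the following $d$ times.
\begin{enumerate}
\item Send $y$ to router $r$, which replies with $(s,\kappa,r')=g_r(y)$.
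\item Send $\kappa$ to server $s$, which replies with $f_s(\kappa)$. Set $y\gets f_s(\kappa)$ and $r\gets r'$.
\end{enumerate}
The job stops early if it is about to contact a leaf for the second time. The center outputs the list of replies. The first item of Theorem~\ref{thm:sched} is immediate.

\subsection{An Adversary Idea, Assuming a Black-Box Scheduler}

This subsection is only motivation. Imagine that each server answers one query per round, that we choose the next server of a job once it is answered, and that we never run out of new servers. For each level $\ell=0,\dots,L$, keep one current server, and replace it with a new one every $2^\ell$ rounds. Send each answered job to the highest level whose current server it has not visited.

A job goes to level $\ell<L$ only if the current server of level $\ell+1$ has answered it. That server answers at most $2^{\ell+1}$ jobs while it is current. So level $\ell$ receives at most $2^{\ell+1}$ jobs every $2^\ell$ rounds, and level $L$ receives at most $k\le 2^L$ jobs every $2^L$ rounds. Hence all jobs together make $O(\log k)$ steps per round on average, and they have $kd$ steps to make.

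We have only $n$ servers, so the actual proof replaces each current server with a small committee. Also, a real server knows its table and can leak partial information about many answers at once. The routers are there to hide from a server where its answers lead.

\subsection{The Adversary for Arbitrary Algorithms}

Fix a deterministic algorithm that produces all outputs within $T$ rounds on every input. We may assume $T\le n^2$. The adversary maintains a nonempty set $F_s$ of tables for each server and a nonempty set $G_r$ for each router. Initially these contain all tables. Probabilities refer to a uniformly random table from the current set.

Each key of a server is \emph{free} or \emph{fixed}, and initially all are free. To \emph{fix} keys to given values, we discard all tables that disagree with these values. A ticket $y$ is \emph{good} for router $r$ if every instruction equals $g_r(y)$ with probability at least $1/(2q)$, and \emph{bad} otherwise. After each time $t=0,\dots,T$, the following invariants hold.
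\begin{itemize}
\item[(A)] All inputs in $\prod_sF_s\times\prod_rG_r$ produce the same messages in rounds $1,\dots,t$.
\item[(B)] For every server $s$, free key $\kappa$, and ticket $y$, we have $\Pr[f_s(\kappa)=y]\le 2n/N$.
\item[(C)] Each job is \emph{finished} or \emph{waiting}. A finished job has the same $2d$ replies on all remaining inputs. A waiting job has the same replies on all remaining inputs up to and including an instruction $(s,\kappa,r)$ in which $\kappa$ is free at $s$. We say that it \emph{waits at} $(s,\kappa)$ and \emph{holds} $r$. No two jobs wait at the same pair or hold the same router.
\end{itemize}

For each level $\ell\in\{0,\dots,L\}$, time is divided into \emph{terms} $[j2^\ell,(j+1)2^\ell)$. Each term has a \emph{committee} of at most $L+1$ servers. At time $t\ge1$, the adversary does the following.
\begin{enumerate}
\item For each router, keep a largest class of tables on which it sends the same message in round $t$.
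\item For each server $s$:
\begin{enumerate}
\item Discard every table that gives some job waiting at $s$ a ticket that is bad for the router this job holds.
\item Keep a largest class of tables on which $s$ sends the same message in round $t$.
\item While some free key $\kappa$ and ticket $y$ violate (B), fix $\kappa$ to $y$.
\end{enumerate}
\item Dissolve the committees of all levels at which a new term starts. Appoint their new committees one by one. Each must be disjoint from all other current committees and must contain, for every job, a server to which that job has never been assigned. Then \emph{reset} each appointed server: take an inclusion-maximal set $I$ of free keys for which some assignment of values has probability at least $(2/N)^{|I|}$, and fix $I$ to these values. The empty set has this property, so $I$ exists.
\item Consider in turn each waiting job whose key has become fixed. Let $y$ be its ticket and $r$ the router it holds. If it has been assigned $d$ times, it is finished. Otherwise \emph{assign} it as follows. Take the highest level at which it has not been assigned during the current term of that level. Choose a server $s$ in the committee of this level to which the job has never been assigned, a free key $\kappa$ of $s$ at which no job waits, and a router $r'$ that this job has never held and no other job holds. Keep only the tables in $G_r$ with $g_r(y)=(s,\kappa,r')$. The job now waits at $(s,\kappa)$ and holds $r'$.
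\end{enumerate}
At time $0$, the adversary performs step 3 and then assigns every job $i$ as in step 4, with $y=1$ and with job $i$ initially holding router $i$.

\subsection{Analysis of the Adversary}

\begin{lemma}\label{lem:adv}
All steps can be carried out, and they maintain (A), (B), and (C). Steps 2(a) and 2(b) together shrink $F_s$ by a factor of at most $2^{B+2}$.
\end{lemma}

\begin{proof}
We use induction on the steps. The center has no input, so its messages depend only on earlier messages. By (A), the message of a leaf in round $t$ depends only on its own table. There are at most $2^{B+1}$ possible messages, counting silence. So steps 1 and 2(b) lose a factor of at most $2^{B+1}$, and they establish (A).

\emph{Routers.} In step 4, each router is restricted at most once, by the job that held it when the step began. The ticket of this job is good, by step 2(a) or, at time $0$, because all tickets are good. So the restriction loses a factor of at most $2q$. Hence, at all times,
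\[
N\log q-\log|G_r|\le (T+1)(B+2+\log q)\le n^3 .
\]
By subadditivity of entropy, $\sum_y\big(\log q-H(g_r(y))\big)\le n^3$. If $y$ is bad, then $g_r(y)$ has total variation distance more than $1/(2q)$ from uniform. By Pinsker's inequality, its summand exceeds $1/(2q^2)$. Thus each router has at most $2q^2n^3=2n^{13}$ bad tickets.

\emph{Servers.} By (B) and a union bound, step 2(a) discards at most a fraction $k\cdot2n^{13}\cdot2n/N\le1/2$ of $F_s$. Step 2(c) restores (B). By the maximality of $I$, right after a reset we have
\begin{equation}\label{eq:dense}
\Pr\big[f_s|_J=\alpha\big]\le(2/N)^{|J|}\quad\text{for every set $J$ of free keys and all values $\alpha$.}
\end{equation}
So (B) also holds after a reset. Now consider the quantity
\[
(\text{number of free keys of }s)\cdot\log N-\log|F_s|.
\]
It starts at $0$ and is never negative. Steps 2(a) and 2(b) raise it by at most $B+2$ per round, and fixing keys lowers it by at least $1$ per key. So at most $T(B+2)<n^3-k$ keys of $s$ are ever fixed, and step 4 always finds a key.

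\emph{Committees.} Each job has been assigned to at most $d\le n/4$ servers. The other committees contain at most $(L+1)^2\le n/4$ servers. So at least half of all servers are suitable for any given job. By averaging, some server is suitable for at least half of the jobs that still lack one. Hence $L+1$ greedy choices give a committee.

\emph{Assignments.} A term of level $0$ is a single time, and a job is assigned at most once per time. So step 4 always finds a level. The server provided for the job in that committee is still new to it, because current committees are disjoint. At most $d+k<n$ routers are excluded. Finally, no job meets a leaf twice, so no job stops early, and (C) holds.
\end{proof}

\begin{lemma}\label{lem:term}
Let $\beta=(B+2)/\log n=O(1)$. Suppose that $s$ is in the committee of a term that starts at time $t_0$ and contains time $t_0+\tau$. Then at most $\beta\tau$ keys of $s$ are fixed at times $t_0+1,\dots,t_0+\tau$.
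\end{lemma}

\begin{proof}
Let $m$ be the number of these keys. Let $F^0$ be the set $F_s$ after the reset at time $t_0$, and let $F$ be this set after time $t_0+\tau$. There is no other reset of $s$ in between, so all $m$ keys are fixed in step 2(c). Lemma~\ref{lem:adv} and~\eqref{eq:dense} give
\[
2^{-\tau(B+2)}(2n/N)^m\le|F|/|F^0|\le(2/N)^m .
\]
Therefore $n^m\le2^{\tau(B+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sched}]
Suppose that a job still waits after time $T$. By (B), its next reply differs on two remaining inputs. By (A), the center gives the same output on both, which is a contradiction. So all jobs are finished, and $kd$ assignments were made.

A job is assigned at most once per term at each level. Level $L$ has at most $T/2^L+1$ terms, so it accounts for at most $T+k$ assignments.

Now take a term of level $\ell<L$, and the term of level $\ell+1$ that contains it. A job assigned in the former was assigned earlier in the latter, and the key it received then has since been fixed. Different jobs received different (server, key) pairs. By Lemma~\ref{lem:term}, there are at most $(L+1)\beta\min(2^{\ell+1},T)$ such jobs. Level $\ell$ has at most $T/2^\ell+1$ terms, so it accounts for at most $3(L+1)\beta T$ assignments. Altogether,
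\[
kd\le k+T+3L(L+1)\beta T .
\]
Since $d\ge2$, this gives $T=\Omega(kd/\log^2k)$.
\end{proof}

\section{Directed Shortest Paths in $\tilde O(n)$ Time and $\tilde O(1)$ Energy}

In this section we prove Theorem~\ref{thm:main}. Section~\ref{sec:prelim} deals with all matters of timing and sleeping. Section~\ref{sec:covers} defines directed covers, Section~\ref{sec:search} computes distances from a cover, and Section~\ref{sec:build} builds covers. The remaining subsections put these together.

Throughout, a \emph{path} is directed and uses arcs of finite weight. The words \emph{connected} and \emph{component} refer to the undirected communication graph. When we work on a subgraph, $n$ remains the size of the whole network.

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Rooted Spanning Trees}

Suppose that the nodes of a rooted tree know their parents, children, and depths, a bound $s$ on the size of the tree, and a common start round. They can then perform a convergecast and a broadcast, layer by layer, in exactly $2s$ rounds with $O(1)$ energy. We call this a \emph{tree pass}. Low-energy spanning tree algorithms are known~\cite{AMP22}. We include a short proof of the form that we need.

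\begin{lemma}\label{lem:forest}
Suppose that the nodes of a set $X$ know their neighbors in $X$, a bound $s\ge|X|$, and a common start round. They can deterministically compute a rooted spanning tree of each component of $G[X]$, with depths and sizes, in a fixed number $O(s\log^2n)$ of rounds and with $O(\log^2n)$ energy.
\end{lemma}

\begin{proof}
We merge rooted trees, starting from singletons, in $\lceil\log n\rceil$ phases. A tree is named by the identifier of its root. In a phase, each tree $F$ that does not span its component picks an edge to another tree $F'$. As in~\cite{CV86}, the color of $F$ is the first position in which the two names differ, together with the bit of $F$ there. Then $F$ and $F'$ have different colors.

The $2b$ colors take turns. In its turn, each tree that has not yet taken part in a merge in this phase attaches itself below the other endpoint of its edge. The receiving tree does not move in this turn, because it has another color or has already taken part in a merge. A constant number of neighbor exchanges and tree passes re-root the attached trees, update depths and names, and inform the receiving trees. Every tree that picked an edge takes part in a merge, so the number of trees in each unfinished component at least halves.
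\end{proof}

\subsubsection{Running Recursive Programs}

We describe our algorithms as recursive \emph{programs}. A \emph{call} runs on a connected set $U$, and the first call runs on $V$. A call performs a sequence of operations on which all nodes of $U$ agree. There are three kinds.
\begin{itemize}
\item \emph{Exchange.} Every node of $U$ sends $O(\log n)$ bits to each of its neighbors in $U$.
\item \emph{Aggregate.} All nodes of $U$ learn the minimum or sum of $O(\log n)$-bit values that they hold, or the identifier of a uniformly random node of $U$.
\item \emph{Invoke on $X\subseteq U$.} Each node knows whether it is in $X$. One new call starts on each component of $G[X]$. The operation ends when all these calls have ended.
\end{itemize}
The \emph{load} of a node is the total number of operations of all calls that contain it. The load of an execution is the largest load of a node.

\begin{lemma}\label{lem:compile}
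A program with a known bound $O(\log n)$ on its nesting depth can be implemented so that an execution with load $L$ takes $O(Ln\log^3n)$ rounds and $O(L^2\log^2n)$ energy. The nodes need not know $L$.
\end{lemma}

\begin{proof}
Group the rounds into blocks of $O(\log n)$ rounds, with one round for each nesting depth. A node is in at most one open call per depth, so different calls never compete for an edge. We measure time in blocks.

Each call on a set $U$ starts with a spanning tree of $U$ and knows $|U|$. For the first call, Lemma~\ref{lem:forest} provides these. An exchange takes $O(1)$ blocks, and an aggregate takes $O(1)$ tree passes. To sample a node, each node picks itself or the sample of a child, with weights $1$ and the size of that child's subtree.

To invoke on $X$, the nodes exchange their membership in $X$ and apply Lemma~\ref{lem:forest} with $s=|U|$. The new calls then run in parallel. Meanwhile $U$ performs \emph{polls}, back to back. A poll is a tree pass of $2|U|$ blocks that asks whether all the new calls have ended. The operation ends with the first positive poll, which is at most $4|U|$ blocks after the last new call ends.

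So for some $\gamma=O(\log^2n)$, each operation takes at most $\gamma|U|$ blocks plus the duration of the calls that it starts. By induction, a call on $U$ lasts at most $\gamma\sum_{v\in U}L_v$ blocks, where $L_v$ is the load of $v$ within this call and its descendants. This is at most $\gamma L|U|$, which gives the time bound. It also shows that every call performs at most $\gamma L$ polls, each with $O(1)$ energy. A node is in at most $L$ calls that perform any operation. Apart from polls, it spends $O(\log^2n)$ energy per operation. This gives the energy bound.
\end{proof}

All programs below have nesting depth $O(\log n)$. It therefore remains to solve SSSP with polylogarithmic load.

\subsection{Directed Covers}\label{sec:covers}

Until Section~\ref{sec:complete}, all finite weights are positive integers.

\subsubsection{Definition}

\begin{definition}
Let $M$ be a power of two. A \textbf{directed $M$-cover} with stretch $\lambda$ is a rooted tree of \emph{clusters}. Each cluster $Y$ is a connected set of nodes with an integer $\Delta(Y)\in[1,M]$. The root is $V$, and the leaves are the clusters with one node. Every other cluster has two \emph{sides} $Y_0$ and $Y_1$, possibly overlapping, with $Y_0\cup Y_1=Y$. Its children are the components of $G[Y_0]$ and the components of $G[Y_1]$. We require:
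\begin{itemize}
\item[(C1)] If $\Delta(Y)<M$, then $\dist(u,v)\le\Delta(Y)$ for all $u,v\in Y$, with distances taken in $G$.
\item[(C2)] Every path in $G[Y]$ from $Y\setminus Y_0$ to $Y\setminus Y_1$ has length more than $\Delta(Y)/\lambda$.
\end{itemize}
The \emph{overlap} of the cover is the largest number of clusters that contain one node.
\end{definition}

Equal sets at different places in the tree count as different clusters. For each cluster $Y$ that contains it, a node stores $\Delta(Y)$ and the sides on which it lies. It belongs to exactly one child on each such side, so it can follow the tree locally.

Fix a power of two $M^*\le\poly(n)$ that bounds the thresholds $M$ we will need, and set
\[
h=b+2\lceil\log_{4/3}n+\log M^*\rceil=O(\log n),\qquad\lambda=8h(b+2)=O(\log^2n).
\]
All our covers have stretch $\lambda$ and depth at most $h$. In particular, they have at most $n2^{h+1}=\poly(n)$ clusters.

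\subsubsection{Distances in Induced Subgraphs}

Fix a directed $M$-cover. For a connected set $U$, let $H_U$ be the directed multigraph on $U$ with the arcs of $G[U]$ and the following \emph{shortcuts}. For each cluster $Y$ with $\Delta(Y)<M$, each component $K$ of $G[U\cap Y]$, and all distinct $u,v\in K$, there is an arc $(u,v)$ of length $\Delta(Y)$. We write $\ell(\cdot)$ for lengths and $\dist_U$ for distances in $H_U$. By (C1), for all $u,v\in U$,
\begin{equation}\label{eq:sandwich}
\dist(u,v)\le\dist_U(u,v)\le\dist_{G[U]}(u,v).
\end{equation}
In particular, $\dist_V=\dist$.

The \emph{trace} of the shortcut above is $K$. The trace of an original arc consists of its two endpoints. Traces are connected. If $U\subseteq X$, then every arc of $H_U$ is an arc of $H_X$, and every arc of $H_X$ whose trace lies in $U$ is an arc of $H_U$.

Reversing all arcs and swapping the two sides of every cluster gives a cover of the reversed graph. It also reverses every $H_U$. So whatever we compute for distances from a set, we can also compute for distances to a set.

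\subsection{$M$-Thresholded Distances given a Directed $M$-Cover}\label{sec:search}

Suppose that we have a directed $M$-cover with overlap $\omega$. Each node $v$ holds a label $x(v)\in\{0,\dots,M\}$. To \emph{relax} an arc $e=(u,v)$ means to set $x(v)\gets\min(x(v),x(u)+\ell(e))$. Labels never increase.

\subsubsection{Approximate Distances}

The procedure $\Sweep(K,Y)$ runs on a connected subset $K$ of a cluster $Y$.
\begin{enumerate}
\item Compute $m=\min_{v\in K}x(v)$, and set $x(v)\gets\min(x(v),m+\Delta(Y))$ for all $v\in K$. If $Y$ is a leaf, return.
\item Invoke $\Sweep$ on $K\cap Y_0$. Each component uses the child on side $0$ that contains it.
\item Relax all arcs of $G[K]$, simultaneously, by one exchange.
\item Invoke $\Sweep$ on $K\cap Y_1$, using the children on side $1$.
\end{enumerate}
To \emph{sweep} a connected set $U$ means to run $\Sweep(U,V)$. This has load $O(\omega)$.

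\begin{lemma}\label{lem:sweep}
Let $x$ and $x'$ be the labels before and after sweeping $U$.
\begin{itemize}
\item[(a)] Every change of a label is a relaxation of an arc of $H_U$.
\item[(b)] $x'(v)\le x(u)+\ell(e)$ for every arc $e=(u,v)$ of $H_U$.
\item[(c)] $x'(v)\le x(u)+3\lambda\dist_U(u,v)$ for all $u,v\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction from the root, the calls are exactly the pairs $(K,Y)$ in which $K$ is a component of $G[U\cap Y]$. If $\Delta(Y)<M$, step 1 relaxes the shortcuts defined by $K$ and $Y$. If $\Delta(Y)=M$, it changes nothing. Step 3 of the first call relaxes all original arcs. This proves (a) and (b).

For (c), we give each arc of $H_U$ a \emph{hull}. The hull of an original arc consists of its endpoints. For a shortcut from a cluster $Z$, fix a shortest path in $G$ for every ordered pair of nodes of $Z$, and let the hull be the set of all nodes on these paths. A hull is connected and contains the trace, but it may leave $U$. By (C1), any node in the hull of a shortcut $e$ reaches any other by a path of length at most $3\ell(e)$ inside the hull.

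We prove the following by induction from the leaves.
\begin{quote}
Let $P$ be a path in $H_U$ from $u$ to $v$, with at least one arc, whose traces all lie in $K$ and whose hulls all lie in $Y$. Then the label of $v$ after $\Sweep(K,Y)$ is at most the label of $u$ before this call plus $3\lambda\ell(P)$.
\end{quote}
For the first call, this gives (c). At a leaf there is no such path. After step 1, all labels in $K$ are at most $m+\Delta(Y)$, so the claim holds if $3\lambda\ell(P)\ge\Delta(Y)$. Assume therefore that $3\ell(P)<\Delta(Y)/\lambda$.

Consider a subpath of $P$ whose hulls all lie in one side $Y_i$. The union of these hulls is connected, so it lies in one child on side $i$. The union of the traces is connected, so it lies in one component of $G[K\cap Y_i]$. Thus the induction hypothesis applies to this subpath during the invocation on side $i$.

Let $e_1,\dots,e_p$ be the arcs of $P$. If all their hulls lie in $Y_0$, we are done. Otherwise, let $e_j$ be the first arc whose hull contains a node $z\notin Y_0$. From $z$, every node in the hulls of $e_{j+1},\dots,e_p$ can be reached in $G[Y]$ within length $3\ell(P)<\Delta(Y)/\lambda$. By (C2), these hulls lie in $Y_1$. If $e_j$ is a shortcut, the same holds for its own hull.

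So step 2 handles $e_1,\dots,e_{j-1}$. If $e_j$ is a shortcut, step 4 handles $e_j,\dots,e_p$. Otherwise step 3 relaxes $e_j$, and step 4 handles $e_{j+1},\dots,e_p$. Adding up the bounds proves the claim.
\end{proof}

\subsubsection{Exact Distances}

We now use sweeps as the approximate cutter in the recursion of~\cite{GT24}. The procedure $\Search(U,a,\delta)$ is responsible for distances in $[a,a+\delta)$, where $\delta$ is a power of two. If $\delta=1$, it returns. Otherwise it does the following for $a'=a$, and then for $a'=a+\delta/2$.
\begin{enumerate}
\item Sweep $U$ twice.
\item Invoke $\Search(\cdot,a',\delta/2)$ on $U'=\{v\in U: a'\le x(v)<a'+3\lambda\delta/2\}$.
\end{enumerate}

\begin{theorem}\label{thm:search}
Let $X$ be connected, with initial labels $x_0$. Then $\Search(X,0,M)$ has load $O(\lambda\omega\log n)$, and at its end every $v\in X$ has the label
\[
\phi(v)=\min_{u\in X}\big(x_0(u)+\dist_X(u,v)\big).
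\]
\end{theorem}

\begin{proof}
\emph{Load.} Fix a node $v$ and a width $\delta<M$. When a call $\Search(\cdot,a,\delta)$ containing $v$ starts, we have $a\le x(v)<a+3\lambda\delta$. The values $a$ of these calls are increasing multiples of $\delta$, and $x(v)$ never increases. So there are at most $3\lambda$ such calls. There are $O(\log n)$ widths, and each call performs four sweeps and two invocations.

\emph{Correctness.} By Lemma~\ref{lem:sweep}(a), we always have $x\ge\phi$. Call $v$ \emph{correct} if $x(v)=\phi(v)$. A correct node stays correct. Call an arc $e=(u,v)$ of $H_X$ \emph{tight} if $\phi(v)=\phi(u)+\ell(e)$.

Every node $z$ in the trace of a tight arc $e=(u,v)$ has $\phi(z)\ge\phi(u)$. This is clear for the endpoints. For any other $z$, there is a shortcut $(z,v)$ of length $\ell(e)$, and so $\phi(z)\ge\phi(v)-\ell(e)=\phi(u)$.

We prove the following by induction on $\delta$.
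\begin{quote}
Let $P$ be a path of tight arcs whose nodes have $\phi$-values in $[a,a+\delta)$. Suppose that $U$ contains the nodes and traces of $P$, and that the first node of $P$ is correct when $\Search(U,a,\delta)$ starts. Then the last node of $P$ is correct when it ends.
\end{quote}
If $\delta=1$, then $P$ is a single node, since lengths are positive integers. Otherwise, split the nodes of $P$ into a prefix with $\phi<a+\delta/2$ and a suffix with $\phi\ge a+\delta/2$. All arcs of $P$ are arcs of $H_U$.

Take the nonempty parts in order. Let $P'$ be such a part, $u$ its first node, and $[a',a'+\delta/2)$ its interval. After the first sweep of iteration $a'$, the node $u$ is correct. Indeed, either $u$ is the first node of $P$, or its predecessor was made correct in the previous iteration and Lemma~\ref{lem:sweep}(b) applies.

Let $z$ be a node of $P'$ or of one of its traces. Then $\dist_U(u,z)\le\ell(P')$. By Lemma~\ref{lem:sweep}(c), after the second sweep we have
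\[
a'\le\phi(z)\le x(z)\le\phi(u)+3\lambda\ell(P')<a'+3\lambda\delta/2 .
\]
The last inequality holds because $\phi(u)\ge a'$ and $\phi(u)+\ell(P')<a'+\delta/2$. So all these nodes $z$ are in $U'$. They form a connected set, so they lie in one component of $G[U']$. By induction, the last node of $P'$ becomes correct. This proves the claim.

A node with $\phi(v)=M$ is correct from the start. If $\phi(v)<M$, take a node $u$ that attains the minimum in $\phi(v)$, and a shortest path from $u$ to $v$ in $H_X$. Its arcs are tight and $x_0(u)=\phi(u)$. So the claim applies to $\Search(X,0,M)$.
\end{proof}

\subsection{Construction of a Directed $2M$-Cover, given a Directed $M$-Cover}\label{sec:build}

In this subsection, $\dist_X$ and all searches refer to the given $M$-cover, and $2M\le M^*$. The procedure $\Build(X,\Delta)$ creates a cluster $X$ of the new cover, with $\Delta(X)=\Delta$, and the subtree below it. We start with $\Build(V,2M)$. Within a call, let
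\[
\rho=\frac{\Delta}{4(b+2)},\qquad R=(b+1)\rho,\qquad\theta=\frac{\rho}{2h}=\frac\Delta\lambda,
\]
and for $A\subseteq X$ define
\[
\Out(A,r)=\{v\in X:\dist_X(A,v)\le r\},\qquad\In(A,r)=\{v\in X:\dist_X(v,A)\le r\}.
\]
We use only radii $r\le R+\rho=\Delta/4<M$. So one search on $X$, with label $0$ on $A$ and $M$ elsewhere, determines $\Out(A,r)$ for all these radii. One reversed search determines $\In(A,r)$. This is why the old cover suffices.

\paragraph{Cutting a cluster.} To \emph{cut} a cluster $Y\subseteq X$ \emph{around} $\Out(A,r)$, one of its nodes draws $i\in\{0,\dots,2h-1\}$ uniformly at random and announces it. We set
\[
Y_0=Y\setminus\Out(A,r+i\theta),\qquad Y_1=Y\cap\Out(A,r+(i+1)\theta).
\]
We call $Y_0$ the \emph{outer} side and $Y_1$ the \emph{inner} side. To cut around $\In(A,r)$, we define the outer and inner sides in the same way using $\In$, but now the inner side is $Y_0$ and the outer side is $Y_1$.

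In both cases, the triangle inequality and~\eqref{eq:sandwich} show that every path in $G[Y]$ from $Y\setminus Y_0$ to $Y\setminus Y_1$ has length more than $\theta$. So (C2) holds with $\Delta(Y)=\Delta$. The outer side avoids the ball of radius $r$, and the inner side lies in the ball of radius $r+\rho$. Each node is on both sides with probability at most $1/(2h)$.

\paragraph{The procedure $\Build(X,\Delta)$.}
\begin{enumerate}
\item If $|X|=1$, then $X$ is a leaf. Return.
\item Sample $t=\Theta(\log n)$ nodes of $X$, uniformly and independently. Let $A^{\rm out}$ be the set of nodes $v$ such that at most $2t/3$ samples lie in $\Out(v,R)$. Define $A^{\rm in}$ likewise, using $\In(v,R)$. Two searches per sample determine both sets.
\item Suppose that some node is in neither set, and let $c$ be the one with the smallest identifier. If $\Out(c,R)$ or $\In(c,R)$ has at most $3|X|/5$ nodes, go back to step 2. Otherwise:
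\begin{enumerate}
\item Cut $X$ around $\Out(c,R)$, and invoke $\Build(\cdot,\Delta)$ on the outer side.
\item Invoke the following on the inner side, and then return. Each component $Y$ becomes a cluster with $\Delta(Y)=\Delta$. If $|Y|>1$, cut $Y$ around $\In(c,R)$, using the distances already computed in $X$. Invoke $\Build(\cdot,\Delta)$ on the outer side of $Y$, and then $\Build(\cdot,\Delta/2)$ on its inner side.
\end{enumerate}
\item Otherwise, one of the two sets has at least $|X|/2$ nodes. Say it is $A^{\rm out}$; the other case is symmetric. Set $A=A^{\rm out}$. For $j=0,\dots,b$:
\begin{enumerate}
\item If $|\Out(A,(j+1)\rho)|\le3|X|/4$, cut $X$ around $\Out(A,j\rho)$, invoke $\Build(\cdot,\Delta)$ on each side in turn, and return.
\item Otherwise, if $j<b$, split $A$ in two by bit $j+1$ of the identifiers. Replace $A$ with a part $A'$ that maximizes $|\Out(A',(j+1)\rho)|$.
\end{enumerate}
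If the loop ends without a cut, go back to step 2.
\end{enumerate}

\begin{theorem}\label{thm:build}
$\Build(V,2M)$ terminates with probability $1$, and produces a directed $2M$-cover with stretch $\lambda$ and depth at most $h$. With high probability, its overlap is $O(\log^2n)$. If the given cover has overlap $O(\log^2n)$, then with high probability the load is $O(\log^8n)$.
\end{theorem}

\begin{proof}
\emph{Validity.} We have seen that every cut satisfies (C2). Condition (C1) is void at the root, and it passes to subsets with the same $\Delta$. The value $\Delta$ changes only on the inner side in step 3(b). For $u$ and $v$ on that side, \eqref{eq:sandwich} gives
\[
\dist(u,v)\le\dist_X(u,c)+\dist_X(c,v)\le2(R+\rho)=\Delta/2 .
\]
This step is reached only if $|\Out(c,R)|>3|X|/5>1$. Then $R\ge1$ and $\Delta>4$. So all values $\Delta$ are powers of two and at least $1$.

\emph{Depth.} In step 3, every outer side has fewer than $2|X|/5$ nodes. In step 4, iteration $j$ starts with $|\Out(A,j\rho)|\ge3|X|/8$. For $j=0$ this holds since $|A|\ge|X|/2$. It is preserved because the ball of $A$ is the union of the balls of its two parts. So both sides of the cut in step 4 have at most $3|X|/4$ nodes.

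Thus each nested call of $\Build$ shrinks the set by a factor $3/4$ or halves $\Delta$, and it lies at most two levels lower in the cover. The depth is at most $2(\log_{4/3}n+\log M^*)\le h$.

\emph{Sampling.} Call a sample \emph{accurate} if $A^{\rm out}$ contains every $v$ with $|\Out(v,R)|\le3|X|/5$ and no $v$ with $|\Out(v,R)|>3|X|/4$, and likewise for $A^{\rm in}$. By Hoeffding's inequality, a sample is inaccurate with probability at most $2ne^{-2t/225}$.

With an accurate sample, step 3 does not go back. Neither does step 4: at $j=b$, the set $A$ is a single node of $A^{\rm out}$ and $(j+1)\rho=R$, so the test in 4(a) succeeds. Hence the procedure terminates with probability $1$. There are $\poly(n)$ calls, so with high probability no call samples twice.

\emph{Overlap.} Fix a node $v$, and let $N_j$ be the number of clusters of depth $j$ that contain it. Reveal the random choices level by level. Condition on all choices above depth $j$ and on the samples at depth $j$. The cuts at depth $j$ then use independent values $i$. Each of the $N_j$ clusters has at most two children containing $v$, and it has two with probability at most $1/(2h)$. For $0<s\le1$ we have $e^s-1\le2s$. So the conditional expectation of $e^{sN_{j+1}}$ is at most
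\[
\Big(e^s\Big(1+\frac{e^s-1}{2h}\Big)\Big)^{N_j}\le e^{s(1+1/h)N_j}.
\]
Put $s_j=(1+1/h)^{-j}$. Since $N_0=1$, induction gives $\mathbb E[e^{s_jN_j}]\le e$. For $j\le h$ we have $s_j\ge1/e$, so Markov's inequality gives $N_j=O(\log n)$ with high probability. A union bound over $v$ and $j$ gives overlap $O(h\log n)$.

\emph{Load.} A call that samples once performs $O(t+b)=O(\log n)$ searches and other operations. By Theorem~\ref{thm:search}, each search has load $O(\log^5n)$. Each node is in $O(\log^2n)$ calls.
\end{proof}

The stretch, depth, and overlap of the new cover do not depend on those of the old one. So no loss accumulates when we repeat the construction.

\subsection{The Complete Algorithm for Nonnegative Weights}\label{sec:complete}

\begin{lemma}\label{lem:cover}
For positive weights and any power of two $M\le M^*$, there is a program that computes a directed $M$-cover with stretch $\lambda$ and depth at most $h$. With high probability, the overlap is $O(\log^2n)$ and the load is $O(\log^9n)$.
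\end{lemma}

\begin{proof}
For $M=1$, give every cluster $\Delta=1$, and split each cluster of depth $j$ into two disjoint sides by bit $j+1$ of the identifiers. One side may be empty. Condition (C1) is void. Condition (C2) holds because every arc has length at least $1>1/\lambda$. The depth is at most $b$ and the overlap is at most $b+1$. Now apply Theorem~\ref{thm:build} $\log M$ times.
\end{proof}

\begin{theorem}\label{thm:nonneg}
Let $U$ be connected, and let the arcs of $G[U]$ have nonnegative integer weights bounded by $\poly(n)$. Let each $u\in U$ have an offset $y(u)$, which is $\infty$ or an integer of absolute value at most $\poly(n)$. There is a program on $U$ that computes
\[
\min_{u\in U}\big(y(u)+\dist_{G[U]}(u,v)\big)
\]
at every $v\in U$. Its output is always correct, and with high probability its load is $O(\log^9n)$.
\end{theorem}

\begin{proof}
We treat $G[U]$ as the whole graph. The problem is trivial if all offsets are infinite. Otherwise, shift them so that the smallest is $0$. Replace each finite weight $w$ with $nw+1$ and each finite offset $y$ with $ny$. A simple path has fewer than $n$ arcs. So dividing the new answers by $n$ and rounding down gives the old ones.

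Choose $M=M^*\le\poly(n)$ above all finite offsets and all possible finite answers, and build an $M$-cover by Lemma~\ref{lem:cover}. Run $\Search(U,0,M)$ with the offsets as labels, using $M$ for $\infty$. On the whole graph, shortcuts do not change distances, by~\eqref{eq:sandwich}. So Theorem~\ref{thm:search} gives the answers.
\end{proof}

With offset $0$ on $S$ and $\infty$ elsewhere, Lemma~\ref{lem:compile} now gives directed SSSP for nonnegative weights in $O(n\log^{12}n)$ time and with $O(\log^{20}n)$ energy.

\subsection{Extension to Negative Weights}

We use the scaling approach of~\cite{BNW22}, with overlapping pieces as in~\cite{HJS25,Li25}. For weights $c$ and a potential $\pi$, write $c_\pi(u,v)=c(u,v)+\pi(u)-\pi(v)$. This does not change the weight of any cycle.

\begin{lemma}\label{lem:scale}
Let $\sigma\le\poly(n)$ be a positive integer, and let $c\ge-2\sigma$ be polynomially bounded integer weights. There is a program that either finds an integer potential $\pi$ with $c_\pi\ge-\sigma$ and $|\pi|\le4\lambda n\sigma$, or correctly reports a negative cycle. With high probability, its load is $O(\log^{13}n)$.
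\end{lemma}

\begin{proof}
Let $g=c+\sigma$ and $p=c+3\sigma$. Then $g\ge-\sigma$ and $p\ge1$. Build a directed $M$-cover for the weights $p$, with $M\ge\sigma n$. Call $\pi$ \emph{feasible} on a cluster $Y$ if $g_\pi\ge0$ on all arcs of $G[Y]$. We need a feasible potential on the root.

On a leaf we take $\pi=0$. On any other cluster $Y$, we first invoke the procedure on $Y_0$ and then on $Y_1$. If a child reports a negative cycle, we pass the report up and return. Otherwise every child $Y'$ has a feasible potential $\pi'$.

To \emph{close} side $i$ means to replace, in each child $Y'$ on that side, every value $x(v)$ with the minimum of $x(u)+g(P)$ over all $u\in Y'$ and all paths $P$ from $u$ to $v$ in $G[Y']$. We do this by Theorem~\ref{thm:nonneg}, with weights $g_{\pi'}$ and offsets $x-\pi'$, and add $\pi'(v)$ to the result at $v$.

Start with $x=0$ on $Y$, and repeat the following $2\lambda$ times: close side $0$, relax all arcs of $G[Y]$ with weights $g$, close side $1$, and relax all arcs again. If $x$ is now feasible on $Y$, return it. Otherwise report a negative cycle.

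A closure followed by a relaxation lowers the smallest value by at most $n\sigma$, so $-4\lambda n\sigma\le x\le0$. Each node is in $O(\log^2n)$ clusters and takes part in $O(\lambda)$ closures for each. This gives the load bound.

It remains to show that $x$ ends up feasible if $c$ has no negative cycle. Then $g$ has none either. Let $\psi(v)$ be the least $g$-weight of a path in $G[Y]$ that ends at $v$, allowing the path with no arcs. Then $\psi$ is feasible on $Y$, and $x\ge\psi$ at all times. Let $P$ be a simple path attaining $\psi(v)$, with $m$ arcs. Then $g(P)\le0$, so $c(P)\le-\sigma m$.

We claim that $\sigma m\le\Delta(Y)$. This is clear if $\Delta(Y)=M$. Otherwise, (C1) gives a path from the end of $P$ to its start with $p$-weight, and hence $c$-weight, at most $\Delta(Y)$. The resulting closed walk has nonnegative $c$-weight, which proves the claim. It follows that
\[
p(P)=g(P)+2\sigma m\le2\Delta(Y).
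\]

Split $P$ greedily into maximal pieces of $p$-weight at most $\Delta(Y)/\lambda$, with a single arc between consecutive pieces. A piece together with the following arc has $p$-weight more than $\Delta(Y)/\lambda$. So there are at most $2\lambda$ pieces. By (C2), once a piece visits a node outside $Y_0$, it stays in $Y_1$. Each piece therefore consists of a prefix inside one child on side $0$ and a suffix inside one child on side $1$, either of which may be empty. One repetition carries the values along a piece and the arc that follows it. So in the end $x(v)\le g(P)=\psi(v)$, and $x=\psi$ is feasible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=(n+1)w$. Start with a power of two $\sigma\le\poly(n)$ such that $c\ge-2\sigma$. Apply Lemma~\ref{lem:scale}, pass to the weights reduced by the potential found, and halve $\sigma$. Continue until the case $\sigma=1$ has been treated. All numbers remain polynomially bounded. If some application reports a negative cycle, so do we.

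Otherwise, the sum $\pi$ of the potentials satisfies $c_\pi\ge-1$. A simple negative cycle would have $c$-weight at most $-(n+1)$ and at most $n$ arcs, so there is none. Apply Theorem~\ref{thm:nonneg} with weights $c_\pi+1$, offset $-\pi(s)$ at each $s\in S$, and offset $\infty$ elsewhere. After adding $\pi(v)$, node $v$ knows the minimum of
\[
(n+1)\,w(P)+(\text{number of arcs of }P)
\]
over all paths $P$ from $S$ to $v$. A simple path attains this minimum. So dividing by $n+1$ and rounding down gives $\dist(S,v)$.

The output never depends on the random choices. There are $\poly(n)$ runs of subroutines, so with high probability all of them meet their bounds, and the total load is $O(\log^{14}n)$. By Lemma~\ref{lem:compile}, the time is $O(n\log^{17}n)$ and the energy is $O(\log^{30}n)$.
\end{proof}

\subsection{Strongly Connected Components and Topological Order}

\begin{corollary}\label{cor:scc}
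With the guarantees of Theorem~\ref{thm:main}, every node $v$ can learn the smallest identifier in its strongly connected component (SCC) and a number $\tau(v)\in\{0,\dots,n-1\}$. The number is constant on each SCC, and $\tau(u)<\tau(v)$ for every arc $(u,v)$ between different SCCs.
\end{corollary}

\begin{proof}
Give all arcs weight $1$, and build a directed $M$-cover with $M\ge\lambda n$. By (C2), a cluster with $\Delta(Y)=M$ has no path in $G[Y]$ from $Y\setminus Y_0$ to $Y\setminus Y_1$.

A call receives a cluster $Y$, a connected union $U\subseteq Y$ of SCCs, and a number $a$. It assigns values in $[a,a+|U|)$. We start with $U=Y=V$ and $a=0$. If $Y$ is a leaf or $\Delta(Y)<M$, then $U$ is a single SCC by (C1). Its nodes compute their smallest identifier and take $\tau=a$.

Otherwise, use Theorem~\ref{thm:nonneg} to find the set $Z$ of nodes reachable in $G[U]$ from $U\setminus Y_0$. Then $Z\subseteq Y_1$ and $U\setminus Z\subseteq Y_0$. Both sets are unions of SCCs, and no arc goes from $Z$ to $U\setminus Z$. Invoke the procedure on $U\setminus Z$ with side $0$ and number $a$. Then invoke it on $Z$ with side $1$ and number $a+|U\setminus Z|$.

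For an arc $(u,v)$ between different SCCs, consider the last call that contains both endpoints. They are adjacent, so in this call $u\in U\setminus Z$ and $v\in Z$. Hence $\tau(u)<\tau(v)$. Each node is in at most $h+1$ calls, so the load is $O(\log^{10}n)$ with high probability, and Lemma~\ref{lem:compile} applies.
\end{proof}

\end{document}
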